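# A short, computer-free proof of the classification of Haar digraphical representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Feng and Spiga proved that all finite groups but five admit a Haar digraphical representation. We give a short proof from first principles. Existence follows from one explicit formula in a generating set of least size. The five exceptions are handled together by counting an orbit. No classification theorem and no computer calculation is used.

## 1. Introduction

A *Haar digraph* over a group $G$ is a bipartite digraph on which $G$ acts by automorphisms, regularly on each of the two parts. It is a *Haar digraphical representation* (HDR) of $G$ if it is regular (all in- and out-valencies are equal) and its full automorphism group is isomorphic to $G$. Regularity is a standing convention in [4], and we keep it.

**Theorem 1** (Du, Feng and Spiga [4]). *A finite group admits an HDR if and only if it is not isomorphic to one of*
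$$\mathbb Z_1,\qquad \mathbb Z_2,\qquad \mathbb Z_3,\qquad \mathbb Z_2^2,\qquad \mathbb Z_2^3 .$$

For $S,T\subseteq G$, let $H(S,T)$ be the digraph with vertices $g_0,g_1$ for $g\in G$, and arcs
$$g_0\to (gs)_1\quad(s\in S),\qquad\qquad g_1\to(gt)_0\quad(t\in T).$$
The *translations* $g_i\mapsto(hg)_i$ make it a Haar digraph over $G$. Choosing a base vertex in each part shows that every Haar digraph over $G$ has this form. The digraph $H(S,T)$ is regular exactly when $|S|=|T|$.

### Previous work

The proof of Theorem 1 in [4] uses:

- Babai's classification of digraphical regular representations [1];
- the Babai–Imrich theorem on tournaments [2];
- the Feit–Thompson odd order theorem;
- Imrich's graphical regular representations of elementary abelian 2-groups;
- a description of the normaliser of $G$ in $\operatorname{Aut}H(S,T)$;
- Magma calculations for six groups.

Two later classifications imply large parts of the existence statement. Morris and Spiga [5] classified the finite groups with an undirected HDR. No abelian group has one.

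Du [3] classified the finite groups with an HDR that has no directed 2-cycles. This gives existence in Theorem 1 except for $\mathbb Z_4$, $\mathbb Z_5$, $Q_8$ and $\mathbb Z_2^4$, and it does not give non-existence. The proof in [3] quotes earlier classifications for 2-generated groups and for elementary abelian 2-groups. It then uses separate constructions for groups needing three generators and for groups needing at least four.

### What is new

We prove both directions of Theorem 1 without using any of these results. Existence is proved in the following explicit form, which also covers infinite finitely generated groups.

**Theorem 2.** *Let $G$ be a finitely generated group other than the five in Theorem 1. Choose a generating set $\{a_1,\dots,a_d\}$ of least size, with $a_1^2\neq1$ unless $G$ has exponent 2. Put $p_k=a_1a_2\cdots a_k$ and*
$$
q=\begin{cases}
a_1^2&\text{if $G$ is cyclic},\\
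a_2a_3a_4&\text{if $G$ has exponent }2,\\
a_1&\text{otherwise.}
\end{cases}
$$
*Then*
$$H\bigl(\{1,a_1,\dots,a_d\},\ \{1,q,p_2,\dots,p_d\}\bigr)$$
*is an HDR of $G$ of valency $d+1$.*

Such a generating set always exists. If some generator has square different from $1$, put it first. If all the generators are involutions and $G$ does not have exponent 2, then two of them, say $a_1$ and $a_2$, do not commute, and we replace $a_1$ by $a_1a_2$. Also, if $G$ has exponent 2 then $G\cong\mathbb Z_2^d$ with $d\ge4$, so $q$ is well defined.

Two of the ideas below appear in earlier work. Marking a perfect matching by directed 2-cycles comes from [4, Lemma 3.4]. Pairing generators with their partial products, and distinguishing those products by word length, appears in [3, Section 4]. There the second connection set is $\{a_1a_d,p_1,\dots,p_d\}$, under the assumptions $d\ge4$ and $a_1^2\ne1$.

The simplification comes from combining the two. Replacing $a_1a_d$ by $1$ makes the matching visible immediately. This removes the analysis of common out-neighbours in [3], and the resulting argument works for every $d\ge2$. Changing the single element $q$ then covers cyclic groups and groups of exponent 2. For non-existence, one counting argument replaces the inspections and computer searches of [4].

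## 2. A criterion

Fix subsets $A,B\subseteq G$. Call a permutation $f$ of $G$

- *preserving* if $f(gA)=f(g)A$ and $f(gB)=f(g)B$ for all $g\in G$;
- *exchanging* if $f(gA)=f(g)B$ and $f(gB)=f(g)A$ for all $g\in G$.

**Lemma 3.** *Let $A,B\subseteq G\setminus\{1\}$, where $A$ generates $G$. Suppose that*

*(i) $1\notin AB$;*

*(ii) some generating set $X$ of $G$ is fixed pointwise by every preserving permutation that fixes $1$;*

*(iii) no exchanging permutation fixes $1$.*

*Then every automorphism of $H(A\cup\{1\},B\cup\{1\})$ is a translation.*

*Proof.* Let $\varphi$ be an automorphism. By (i), the directed 2-cycles are exactly the pairs $\{g_0,g_1\}$. So $\varphi$ permutes these pairs, and thereby induces a permutation $f$ of $G$.

The underlying graph is connected because $A$ generates $G$. Hence $\varphi$ either preserves the two parts or exchanges them. Apart from $g_1$, the out-neighbours of $g_0$ are labelled by $gA$. Apart from $g_0$, the out-neighbours of $g_1$ are labelled by $gB$. Thus $f$ is preserving in the first case and exchanging in the second.

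For each $g\in G$, the permutation $x\mapsto f(g)^{-1}f(gx)$ fixes $1$ and has the same type as $f$. By (iii), $\varphi$ preserves the parts. By (ii), every $x\in X$ satisfies
$$f(gx)=f(g)x\quad\text{for all }g\in G.$$
The elements $x$ with this property form a subgroup, which must be $G$. Taking $g=1$ gives $f(x)=f(1)x$ for all $x$, so $\varphi$ is a translation. ∎

## 3. Existence: proof of Theorem 2

Put $A=\{a_1,\dots,a_d\}$ and $B=\{q,p_2,\dots,p_d\}$. The minimality of $A$ has the following consequence.

> $(*)$ In a valid equation between two words in $a_1,\dots,a_d$, no letter occurs exactly once in total.

Otherwise we could solve for that letter and delete it from the generating set.

Let the *length* of $g$ be the least $k\geq 0$ with $g\in A^k$, where $A^k$ is the set of products of $k$ elements of $A$. Then $p_k$ has length $k$, since a shorter word for it would omit one of $a_1,\dots,a_k$, contrary to $(*)$. In each case $q\notin\{1,p_2,\dots,p_d\}$, so $B$ consists of $d$ non-identity elements. The digraph is therefore regular of valency $d+1$.

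A preserving permutation $f$ with $f(1)=1$ satisfies $f(B)=B$ and, by induction, $f(A^k)=A^k$ for all $k$. Hence:

> $(**)$ A preserving permutation that fixes $1$ permutes $B$ and preserves the lengths of its elements.

We now check conditions (i)–(iii) of Lemma 3. Throughout, $f$ denotes a permutation with $f(1)=1$.

**Case 1: $G$ is neither cyclic nor of exponent 2.** Here $d\ge2$, $a_1^2\ne1$ and $B=\{p_1,\dots,p_d\}$.

(i) By $(*)$, the equation $a_jp_k=1$ forces $j=k=1$. But $a_1^2\ne1$.

(ii) The elements of $B$ have distinct lengths, so a preserving $f$ fixes them all by $(**)$. They generate $G$.

(iii) An exchanging $f$ interchanges $A$ and $B$, so it fixes $a_1$, the only element of $A\cap B$. Since $p_2\in a_1A\cap B$, we get $f(p_2)\in a_1B\cap A$. Thus $a_1p_k=a_j$ for some $j$ and $k$. By $(*)$, either $j=k=1$ or $j=k=2$. These give $a_1=1$ and $a_1^2=1$ respectively, and both are false.

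**Case 2: $G$ is cyclic.** Write $a=a_1$. Then $A=\{a\}$, $B=\{a^2\}$ and $a^3\ne1$.

(i) We have $AB=\{a^3\}$.

(ii) A preserving $f$ fixes the generator $a$, because $f(A)=A$.

(iii) An exchanging $f$ satisfies $f(ga)=f(g)a^2$ for all $g$, so $f(a^2)=a^4$. But $f(B)=A$ gives $f(a^2)=a$. This contradicts $a^3\ne1$.

**Case 3: $G$ has exponent 2.** Here $A$ is a basis of $G\cong\mathbb Z_2^d$, with $d\ge4$ and $q=a_2a_3a_4$.

(i) Every element is its own inverse, and $A\cap B=\emptyset$.

(ii) The only two elements of $B$ of equal length are $p_3$ and $q$. By $(**)$, a preserving $f$ fixes all the others, including $p_2$. Since $p_3\in p_2A$ and $q\notin p_2A$, it fixes $p_3$ and $q$ as well. The set $B$ generates $G$, because $p_1=qp_4$.

(iii) The set $p_3A\cap B$ contains the two elements $p_2$ and $p_4$. An exchanging $f$ maps this set onto $aB\cap A$, where $a=f(p_3)\in A$. However, if $b\in B$ and $ab\in A$, then $b$ has length at most 2, so $b=p_2$. Hence $|aB\cap A|\le1$, a contradiction.

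Lemma 3 applies in each case, which proves Theorem 2. ∎

## 4. Non-existence for the five exceptions

Let $G$ be one of the five groups, written additively, and let $n=|G|$. Write a given regular Haar digraph over $G$ as $\Gamma=H(S,-U)$. Then $|S|=|U|$, and
$$x_0\to y_1\iff y-x\in S,\qquad\qquad y_1\to x_0\iff y-x\in U.$$

Let $\operatorname{Aff}(G)$ be the group of maps $x\mapsto\alpha(x)+c$ with $\alpha\in\operatorname{Aut}G$ and $c\in G$. The group $K=\operatorname{Aff}(G)\times\mathbb Z_2$ acts on ordered pairs of subsets of $G$: the first factor acts on both subsets, and the second interchanges them.

**The pair $(S,U)$ has a non-trivial stabiliser in $K$.** The pair is determined by the ordered partition of $G$ into the four sets
$$S\cap U,\qquad S\setminus U,\qquad U\setminus S,\qquad G\setminus(S\cup U).$$
Let their sizes be $m_1,m_2,m_3,m_4$. Since $m_2=m_3$, every pair in the orbit gives the same list of sizes. So the orbit has at most
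$$N=\frac{n!}{m_1!\,m_2!\,m_3!\,m_4!}$$
elements.

For $\mathbb Z_1,\mathbb Z_2,\mathbb Z_3,\mathbb Z_2^2$, the order of $\operatorname{Aff}(G)$ is $1,2,6,24$ respectively, which is $n!$ in each case. Hence $N\le n!<|K|$.

For $\mathbb Z_2^3$ we have $|\operatorname{Aut}G|=7\cdot6\cdot4=168$. The inequality $m!\ge2^{m-1}$, valid for all $m\ge0$, gives
$$N\le\frac{8!}{2^{8-4}}=2520<2688=2\cdot8\cdot168=|K|.$$
In every case the orbit is smaller than $K$, which proves the claim.

**The stabiliser gives an extra automorphism.** Take a non-identity element of the stabiliser, and let $\psi(x)=\alpha(x)+c$ be its affine component. Note that
$$\psi(y)-\alpha(x)=\psi(y-x).$$
This identity shows that the map given in each of the two possible cases is an automorphism of $\Gamma$.

- If the $\mathbb Z_2$-component is trivial, then $\psi\ne\mathrm{id}$, $\psi(S)=S$ and $\psi(U)=U$. Take
$$x_0\mapsto\alpha(x)_0,\qquad y_1\mapsto\psi(y)_1.$$
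This map fixes $0_0$ and is not the identity.

- Otherwise $\psi(S)=U$ and $\psi(U)=S$. Take
$$x_0\mapsto(-\alpha(x))_1,\qquad y_1\mapsto(-\psi(y))_0.$$
This map exchanges the two parts.

Neither map is a translation. Thus $|\operatorname{Aut}\Gamma|>|G|$, and $\Gamma$ is not an HDR. Together with Theorem 2, this proves Theorem 1. ∎
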